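# A short proof of the classification of SL(n) contravariant vector valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ma and Wang classified all SL(n) contravariant vector valuations on polytopes, without regularity assumptions. We give a short, self-contained proof of the whole classification: in every dimension $n\ge2$, both on polytopes containing the origin and on all polytopes. For $n\ge3$, one involution handles all simplices lying in a proper linear subspace, and one cut yields Cauchy's equation. In the plane, the same cut replaces the appeal to the classification theorem of Zeng and Ma.

## 1. Introduction

Let $\mathcal P^n$ be the set of nonempty convex polytopes in $\mathbb R^n$, and let $\mathcal P^n_o$ be the set of those containing the origin $o$. Square brackets denote convex hulls. A map $Z$ from either class to a vector space is a *valuation* if
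$$Z(P)+Z(Q)=Z(P\cup Q)+Z(P\cap Q)$$
whenever $P\cup Q$ is convex. We set $Z(\varnothing)=0$.

An $\mathbb R^n$-valued map $Z$ is *contravariant* if $Z(\phi P)=\phi^{-t}Z(P)$ for all $\phi\in\mathrm{SL}(n)$. Equivalently,
$$Z(\phi P)\cdot\phi x=Z(P)\cdot x\qquad(\phi\in \mathrm{SL}(n),\ x\in\mathbb R^n).\tag{1}$$

A function $\zeta:[0,\infty)\to\mathbb R$ is *additive* if $\zeta(a+b)=\zeta(a)+\zeta(b)$. For additive $\zeta$, the *facet vector* is
$$M_\zeta(P)=\sum_{|u|=1,\ h_P(u)\ne0}\frac{\zeta(\operatorname{vol}[o,F(P,u)])}{|h_P(u)|}\,u .$$
Here $h_P$ is the support function and $F(P,u)$ is the face with outer normal $u$. Only faces of dimension $n-1$ contribute. If $\dim P=n-1$, its two normals give terms that cancel.

**Theorem 1** ([6, Theorems 1.1 and 1.3]). *Let $n\ge3$.*

*(a) The contravariant valuations $\mathcal P_o^n\to\mathbb R^n$ are exactly the maps $M_\zeta$ with $\zeta$ additive.*

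*(b) The contravariant valuations $\mathcal P^n\to\mathbb R^n$ are exactly the maps $P\mapsto M_{\zeta_1}(P)+M_{\zeta_2}([o,P])$ with $\zeta_1,\zeta_2$ additive.*

The planar statement needs more notation. Let $\rho$ be the counterclockwise rotation by $\pi/2$, and let $m(P)=\int_Px\,dx$. For $P\in\mathcal P^2_o$ put:

- $A(P)=v+w$ if $\dim P=2$ and $P$ has edges $[o,v]$ and $[o,w]$, or an edge $[v,w]$ with $o$ in its relative interior;
- $A(P)=2(v+w)$ if $P=[v,w]$;
- $A(P)=0$ otherwise.

For $P\in\mathcal P^2$, a vertex $v$ is *visible* if $P\cap\operatorname{relint}[o,v]=\varnothing$. Let $P^{\rm vis}$ be the convex hull of $o$ and the visible vertices.

**Theorem 2** ([6, Theorems 1.2 and 1.4]). *With $\zeta,\zeta_1,\zeta_2$ ranging over additive functions and $c_1,\dots,c_4$ over $\mathbb R$:*

*(a) The contravariant valuations $\mathcal P^2_o\to\mathbb R^2$ are exactly the maps $M_\zeta+c_1\rho m+c_2\rho A$.*

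*(b) The contravariant valuations $\mathcal P^2\to\mathbb R^2$ are exactly the maps*
$$P\mapsto M_{\zeta_1}(P)+M_{\zeta_2}([o,P])+\rho\big(c_1m(P)+c_2A([o,P])+c_3m([o,P])+c_4A(P^{\rm vis})\big).$$

### Previous proofs

Measurable vector valuations on polytopes with $o$ in the interior were studied by Ludwig [8] and by Haberl and Parapatits [1]. On $\mathcal P_o^n$ and $\mathcal P^n$, classifications without regularity were obtained by Ludwig and Reitzner [10] for invariant real valuations, and by Zeng and Ma [12] for covariant vector valuations.

Theorems 1 and 2 are due to Li, Ma and Wang [6], whose proof is the simplest I know in the literature. It runs as follows.

- It reduces to simplices using the inclusion–exclusion principle and two lemmas quoted from [3].
- It proves that $Z$ vanishes on lower-dimensional simplices by induction, with three initial cases and matrix equations coming from a family of dissections.
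- It treats full-dimensional simplices by a second, rescaled family, and passes to $\mathcal P^n$ through an auxiliary valuation on simplices.
- It deduces Theorem 2 from the planar classification in [12].

For $n\ge3$, Tang, Li and Leng [11] recover the result from a more general classification of function-valued valuations. They use the same reduction lemmas and both families of dissections. The tensor classification of Li and Ma [5] uses the vector classification as an input.

### What is new

The theorems are known. The contribution is the proof, which is simpler in three ways.

1. **The induction with matrix equations disappears.** A single involution, adapted to the test vector $x$ in (1), treats all the relevant lower-dimensional simplices at once. This step does not even use the valuation property (Lemma 5).
2. **The planar classification is proved directly.** Its core is that the left side of one scalar identity, equation (5), is symmetric in two variables. Nothing from [12] is used.
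3. **One argument finishes all four statements** (Proposition 6). It needs no inclusion–exclusion theorem, no rescaling and no auxiliary valuation.

Several ingredients are borrowed. Cutting a simplex through a point of an edge is standard in this subject [9, 10]. Stabilizers of simplices are used in [6, 11]. In particular, [6] uses the 3-cycles of Lemma 5, and its involutions in the standard basis; letting $x$ vary is what removes the induction. Lemma 3 is a one-half-space version of the case distinction in [6, Lemma 3.1]. The common refinement argument in Lemma 4 is classical; see [7, §3] for a recent use with cones.

We use no result from valuation theory. We assume only elementary facts about polytopes, such as the existence of triangulations (see [2, 4]).

## 2. Proof of Theorem 1

Everything in this section except Lemma 5 holds for all $n\ge2$.

### The stated maps are valuations

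**Lemma 3.** *Let $K$ be a closed half-space with boundary $H$, and let $\nu$ be a valuation on the polytopes in $H$. Put $\nu_K(P)=\nu(P\cap H)$ if $P\subset K$, and $\nu_K(P)=0$ otherwise. Then $\nu_K$ is a valuation on $\mathcal P^n$.*

*Proof.* Let $P\cup Q$ be convex. If both $P$ and $Q$ lie in $K$, use the valuation property of $\nu$.

If neither does, take a segment from $P\setminus K$ to $Q\setminus K$. It misses $K$, and it meets $P\cap Q$ by connectedness. So all four terms vanish.

Finally, let $P\subset K$ and $q\in Q\setminus K$. For $p\in P\cap H$, the half-open segment $(p,q]$ misses $K$ and so lies in $Q$. Hence $p\in Q$. Thus $\nu_K(P\cap Q)=\nu_K(P)$, while $\nu_K(P\cup Q)=\nu_K(Q)=0$. ∎

For $y\ne o$, let $K_y^+=\{x:x\cdot y\le1\}$ and $K_y^-=\{x:x\cdot y\ge1\}$, with common boundary $H_y$. Put
$$M^\pm_\zeta(P)=\sum_{y:\ P\subset K^\pm_y}\zeta(\operatorname{vol}[o,P\cap H_y])\,y .$$
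Only finitely many terms are nonzero.

For $F\subset H_y$, the number $\operatorname{vol}[o,F]$ is a fixed multiple of the $(n-1)$-volume of $F$. Since $\zeta$ is additive, Lemma 3 shows that $M_\zeta^\pm$ are valuations. They are contravariant because $\phi K_y^\pm=K^\pm_{\phi^{-t}y}$.

Substituting $y=u/h_P(u)$ gives $M_\zeta=M_\zeta^+-M^-_\zeta$. Also $M_\zeta([o,P])=M_\zeta^+(P)$. Indeed, $[o,P]$ lies in no $K_y^-$; it lies in $K_y^+$ exactly when $P$ does, and then $[o,P]\cap H_y=P\cap H_y$. So all the maps in Theorem 1 are contravariant valuations.

### Reduction to simplices

Let $v_1,\dots,v_k$ be linearly independent. We call
$$[o,v_1,\dots,v_k]\quad(k\ge0)\qquad\text{and}\qquad[v_1,\dots,v_k]\quad(k\ge1)$$
*basic simplices of rank $k$*, of the first and second kind respectively. Only the first kind occurs in $\mathcal P_o^n$.

**Lemma 4.** *A valuation $Z$ on $\mathcal P^n_o$ or $\mathcal P^n$ that vanishes on all basic simplices in its domain is zero.*

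*Proof.* We show $Z(P)=0$ by induction on $d=\dim P$. Points are basic. Let $d\ge1$, and work inside $\operatorname{aff}P$. By induction, $Z$ is additive when a hyperplane cuts a $d$-polytope into two $d$-polytopes of the domain.

It follows that $Z(R)=\sum Z(R_i)$ for every dissection of a $d$-polytope $R$ into $d$-polytopes $R_i$. On $\mathcal P_o^n$ we claim this only when each $R_i$ is cut out of $R$ by hyperplanes through $o$. To see it, cut $R$ successively along all the hyperplanes used to cut out the $R_i$. All pieces stay in the domain. Then $Z(R)$ is the sum of $Z$ over the resulting $d$-dimensional cells, and likewise $Z(R_i)$ is the sum over the cells in $R_i$.

There are now three cases, and only the first occurs on $\mathcal P_o^n$.

- If $o\in P$, triangulate the facets of $P$ not containing $o$ into simplices $T$. The basic simplices $[o,T]$ dissect $P$, and each is the intersection of $P$ with the cone generated by $T$. So $Z(P)=0$.
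- If $o\notin\operatorname{aff}P$, any triangulation of $P$ consists of basic simplices. So $Z(P)=0$.
- If $o\in\operatorname{aff}P\setminus P$, then $[o,P]$ is dissected into $P$ and the pyramids $[o,F]$, where $F$ runs over the facets of $P$ whose defining inequality fails at $o$. By the first case, $Z(P)=Z([o,P])-\sum Z([o,F])=0$. ∎

### One involution

For a basic simplex $S$ of rank $n$, put
$$V(S)=\operatorname{vol}[o,S]=|\det(v_1,\dots,v_n)|/n!,$$
and let $y_S$ be the vector with $y_S\cdot v_i=1$ for all $i$.

**Lemma 5.** *Let $n\ge3$, and let $Z$ be any contravariant map on $\mathcal P_o^n$ or $\mathcal P^n$. Then every basic simplex $S$ in its domain satisfies*
$$Z(S)=0\ \text{ if }\operatorname{rank}S<n,\qquad Z(S)\in\mathbb R\,y_S\ \text{ if }\operatorname{rank}S=n.\tag{2}$$

*Proof.* Let $S$ have rank $k<n$, and take any $x$ outside its linear span. Complete $v_1,\dots,v_k,x$ to a basis $v_1,\dots,v_{n-1},x$. Let $\phi$ send $x$ to $-x$ and

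- exchange $v_1$ and $v_2$ if $k\ge2$,
- send $v_2$ to $-v_2$ if $k\le1$,

fixing the other basis vectors. Then $\det\phi=1$ and $\phi S=S$, so (1) gives $Z(S)\cdot x=0$. Such vectors $x$ span $\mathbb R^n$, hence $Z(S)=0$.

If $k=n$, a cyclic permutation of any three of the $v_i$ has determinant $1$ and preserves $S$. By (1), all the numbers $Z(S)\cdot v_i$ are equal. ∎

### One cut

Lemma 5 and the next proposition complete the proof of Theorem 1.

**Proposition 6.** *Let $n\ge2$. A contravariant valuation $Z$ on $\mathcal P_o^n$ or $\mathcal P^n$ that satisfies (2) has the form given in Theorem 1(a) or 1(b), respectively.*

*Proof.* Fix one kind of basic simplex, and write $S(v_1,\dots,v_k)$ for the simplices of that kind. Two of them of rank $n$ with the same $V$ are $\mathrm{SL}(n)$-images of each other, as one sees by ordering both bases positively. So (1) and (2) give a function $f:(0,\infty)\to\mathbb R$ with
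$$Z(S)=f(V(S))\,y_S .$$

Given $a,b>0$, choose $S=S(v_1,\dots,v_n)$ with $V(S)=a+b$, and put $p=(bv_1+av_2)/(a+b)$. Then $S$ is the union of
$$S'=S(v_1,p,v_3,\dots,v_n)\quad\text{and}\quad S''=S(p,v_2,v_3,\dots,v_n).$$
Their intersection $S(p,v_3,\dots,v_n)$ has rank $n-1$, so
$$Z(S)=Z(S')+Z(S'').\tag{3}$$
Now $V(S')=a$, $V(S'')=b$ and $y_{S'}=y_{S''}=y_S$. Hence $f(a+b)=f(a)+f(b)$. Set $f(0)=0$. Call this additive function $\alpha$ for the first kind and $\beta$ for the second.

By definition, $M_\zeta(S)=M_\zeta([o,S])=0$ for basic $S$ of rank less than $n$. In rank $n$ we have $M_\zeta([o,S])=\zeta(V(S))\,y_S$ for both kinds, and $M_\zeta(S)=0$ for the second kind. Therefore the valuation
$$Z-M_\alpha\ \text{ on }\mathcal P_o^n,\qquad\text{or}\qquad Z-M_{\alpha-\beta}-M_\beta([o,\cdot\,])\ \text{ on }\mathcal P^n,$$
vanishes on all basic simplices in its domain. By Lemma 4 it is zero. ∎

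## 3. Proof of Theorem 2

In the plane, (2) can fail. We show that the extra terms in Theorem 2 account exactly for this failure.

### The extra terms are valuations

By their definitions, the maps $m(P)$, $m([o,P])$, $A([o,P])$ and $A(P^{\rm vis})$ commute with $\mathrm{SL}(2)$. Since $\rho z\cdot x=\det(z,x)$, their images under $\rho$ satisfy (1).

The integral $m$ is a valuation. So is
$$m([o,P])=\sum_{y:\ P\subset K_y^+}m([o,P\cap H_y]),$$
by Lemma 3.

For a segment or point $I$ in a line through $o$, let $\nu^+(I)$ be the sum of the endpoints of $[o,I]$, and let $\nu^-(I)$ be the point of $I$ nearest to $o$. In a linear coordinate with $I=[a,b]$, $a\le b$,
$$\nu^+(I)=\min(a,0)+\max(b,0),\qquad \nu^-(I)=\max(a,0)+\min(b,0).$$
Each is a function of $a$ plus a function of $b$, and is therefore a valuation. By Lemma 3, it remains to check that
$$A([o,P])=\sum_K\nu^+(P\cap\partial K),\qquad A(P^{\rm vis})=\sum_K\nu^-(P\cap \partial K),\tag{4}$$
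where $K$ runs over the closed half-planes with $P\subset K$ and $o\in\partial K$.

If $o\in P$, the first formula restates the definition of $A$. Both sides of the second vanish, since $P^{\rm vis}=\{o\}$.

If $o\notin P$, exactly two half-planes $K$ have $P\cap\partial K\ne\varnothing$. These sets are the intersections of $P$ with the two boundary rays of the cone it generates; the rays may coincide. Their far endpoints sum to $A([o,P])$. Their near endpoints are the only visible vertices on these rays, so they sum to $A(P^{\rm vis})$. This proves (4).

### There are no others

Let $Z$ be a contravariant valuation on $\mathcal P^2_o$ or $\mathcal P^2$. We subtract multiples of the extra terms until (2) holds. On $\mathcal P_o^2$ only the first kind of simplex occurs, and only $\rho A$ and $\rho m$ are needed.

*Ranks 0 and 1.* Taking $\phi=-\mathrm{id}$ gives $Z(\{o\})=0$.

Let $S=[o,v]$ or $S=\{v\}$ with $v\neq o$, and choose $x$ independent of $v$. The shear $v\mapsto v$, $x\mapsto x+v$ fixes $S$, so (1) gives $Z(S)\cdot v=0$. Thus $Z(S)=c\rho v$. As $\mathrm{SL}(2)$ is transitive on nonzero vectors, $c$ depends only on the kind of $S$.

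Now $A([o,S])=2v$ for both kinds, while $A(S^{\rm vis})$ is $0$ for the first kind and $2v$ for the second. After subtracting multiples of $\rho A([o,P])$ and $\rho A(P^{\rm vis})$, we may assume that $Z$ vanishes in ranks $0$ and $1$.

*Rank 2.* Fix a kind, and let $S=S(v,w)$ with $s=\det(v,w)>0$. By (1), the numbers
$$g(s)=Z(S)\cdot v,\qquad D(s)=Z(S)\cdot(v-w)$$
depend only on $s$. Condition (2) asks that $D=0$.

Let $s=a+b$ with $a,b>0$, and cut at $p=(bv+aw)/(a+b)$. As in (3),
$$Z(S)=Z(S(v,p))+Z(S(p,w)),$$
where $\det(v,p)=a$ and $\det(p,w)=b$. Take the inner product with $v=p+\frac ab(p-w)$ to get
$$g(a+b)-g(a)-g(b)=\frac ab\,D(b).\tag{5}$$
The left side is symmetric in $a$ and $b$. Hence $D(a)/a^2=D(b)/b^2$, so $D(s)$ is a constant multiple of $s^2$.

Since $m([o,v,w])=\frac s6(v+w)$, the valuation $\rho m([o,P])$ has $D(s)=-s^2/3$ for both kinds. The valuation $\rho m(P)$ has $D(s)=-s^2/3$ for the first kind and $D=0$ for the second. Both vanish in ranks $0$ and $1$. Subtracting suitable multiples of them makes $D=0$ for each kind.

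Now (2) holds, and Proposition 6 finishes the proof. ∎
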